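\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sigs}{\mathbf s}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Short Proofs for Optimal Stopping with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mauras, Mohan and Reiffenh\"auser (2024) proved that the prophet and secretary problems have constant-factor approximations when values are interdependent and subadditive over signals. Their ratios are $4$ in the prophet model and $2e$ in the secretary model, and become $8$ and $4e$ when agents are strategic.

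We derive all four guarantees from two short lemmas. In the prophet model, one pointwise inequality handles both the algorithm and the mechanism, and it improves the truthful ratio from $8$ to $4$. In the secretary model, the factor $e$ holds for all monotone valuations and comes from the inequality $e^{x-1}\ge x$. Subadditivity enters only afterwards, through a symmetry of the arrival order. The proofs are self-contained and give the exact constants for every number of agents.
\end{abstract}

\section{Introduction}

A founder offers her company to a sequence of buyers, and must answer each one before meeting the next. One buyer has audited the accounts, another has tested the product, and what either has learned affects what the company is worth to the rest. The founder would like the company to go to the buyer who values it most. She has to decide with part of the information missing, and the buyers may misreport the part they hold.

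\paragraph{Online selection.}
The problem is classical when each buyer knows her own value. If values are independent draws from known distributions (the \emph{prophet} model), a threshold rule earns half of the expected maximum \cite{KS78,SC84}. If values are arbitrary and arrive in random order (the \emph{secretary} model), the best one can be selected with probability at least $1/e$ \cite{Dynkin63}.

\paragraph{Interdependence.}
In the model of Milgrom and Weber \cite{MW82}, an agent knows only a signal, and her value is a public function of everybody's signals. Values are then correlated even if signals are independent, and one new signal can change the ranking of all the agents.

\paragraph{Online selection with interdependence.}
Mauras, Mohan and Reiffenh\"auser \cite{MMR24} combined these settings. They call an agent \emph{myopic} if her value uses the signals up to her arrival, and \emph{farsighted} if it uses all signals. Their main result is that subadditive valuations admit constant-factor algorithms and truthful mechanisms, for myopic agents in the prophet model and for both kinds of agents in the secretary model. They also give a short example ruling this out for farsighted agents in the prophet model, which we do not revisit.

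\subsection{Our results}

We give a simpler proof of that main result, under the same hypotheses and with one constant improved (Table~\ref{tab}). The stopping rules are those of \cite{MMR24}, or small variants. The contribution is the analysis.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Model & Setting & Ratio in \cite{MMR24} & Ratio proved here\\
\hline
Prophet & algorithm & $4$ & $4$ (Theorem~\ref{thm:pa})\\
(myopic) & mechanism & $8$ & $\mathbf 4$ (Theorem~\ref{thm:pm})\\
\hline
Secretary & algorithm & $2e$ & $2e$ (Theorem~\ref{thm:sa})\\
(myopic or farsighted) & mechanism & $4e$ & $4e$ (Theorem~\ref{thm:sm})\\
\hline
\end{tabular}
\caption{Guarantees under subadditivity. The rows are Theorems 2--5 in the arXiv version of \cite{MMR24}.}
\label{tab}
\end{table}

For the prophet model, \cite{MMR24} gives two separate proofs. Each locates the optimal agent relative to a stopping time and bounds three contributions to her value. We bound only the \emph{excess} of the optimum over the threshold. The contribution of the future signals is then controlled by that same excess, and the classical revenue-plus-utility bound appears (Lemma~\ref{lem:prophet}). Both theorems follow at once. The earlier analysis of the mechanism charges the first agent above the threshold twice. Ours charges her once, which saves a factor $2$.

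For the secretary model, the proof of $2e$ in \cite{MMR24} compares samples of complementary sizes, cuts a weighted harmonic sum into three ranges, recombines the resulting logarithms, and removes an $O(1/n)$ error by adding dummy agents. A second welfare calculation gives $4e$. We replace these steps by one statement that does not involve subadditivity: the best-so-far rule earns at least $1/e$ times the expected myopic value of any fixed agent (Lemma~\ref{lem:secretary}). Each of the two bounds is then a few lines.

\subsection{Related Work}

\paragraph{Interdependent values.}
We use the critical-signal payments of Roughgarden and Talgam-Cohen \cite{RT16}. Eden et al.\ \cite{EFFGK19} obtained an offline truthful $4$-approximation by letting a random half of the agents serve only as a source of signals. For submodular valuations, Feldman \cite{Feldman26} recently showed that the best offline ratio of a universally truthful mechanism is $3$.

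\paragraph{Prophet inequality.}
Splitting the reward into a threshold and an excess goes back to Samuel-Cahn \cite{SC84}. The version with threshold equal to half the expected maximum appears in Kleinberg and Weinberg \cite{KW12}, and its reading as revenue plus utility in Feldman, Gravin and Lucier \cite{FGL15}. Brunel and Krengel \cite{BK79} obtained the ratio $2(1+\sqrt3)$ for subadditive processes. From \cite{MMR24} we take two ideas: evaluating future agents on the signals already seen, and splitting the signals at the stopping time. We have not found the truthful ratio $4$ in earlier work.

\paragraph{Secretary problem.}
The continuous-time rule with cutoff $1/e$ is due to Bruss \cite{Bruss84}. Revealing the order backwards to compute the probability that an item is still available is the method of Kesselheim et al.\ \cite{KRTV13}, and it is also used in \cite{MMR24}. The closest later work is by Feldman, Mauras, Mohan and Reiffenh\"auser \cite{FMMR25}, who extend the ratio $2e$ to combinatorial allocation. Their proof relies on the harmonic-sum estimate of \cite{MMR24} (their Claim~1). They also formulate signal sampling as a general reduction that loses a factor $4$. Our step from Lemma~\ref{lem:secretary} to Theorem~\ref{thm:sm} is this known sampling argument, written out for completeness.

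\section{Preliminaries and Model}

There is one item and there are $n$ agents. Agent $i$ has a private signal $s_i\ge0$ and a public valuation $v_i:\mathbb R_{\ge0}^n\to\mathbb R_{\ge0}$ that is non-decreasing in each coordinate. For a set $S$ of agents, $\sigs_S$ is the profile $\sigs$ with all signals outside $S$ set to zero. We write $x^+=\max(x,0)$, and a maximum over the empty set is $0$.

Agents reveal their signals on arrival, and an agent can be selected only at that moment. The \emph{myopic} value of $i$ is $v_i(\sigs_S)$, where $S$ consists of $i$ and her predecessors. Her \emph{farsighted} value is $v_i(\sigs)$. Throughout, $\ALG$ is the myopic value of the selected agent, or $0$ if nobody is selected.

\subsection{Subadditive valuation functions}

All four theorems assume that every valuation has the following property.

\begin{definition}
A valuation $v$ is \emph{subadditive over signals} if $v(\sigs)\le v(\sigs_S)+v(\sigs_{[n]\setminus S})$ for all profiles $\sigs$ and all $S\subseteq[n]$.
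\end{definition}

\subsection{Incentive compatibility}

The winner's utility is her true value minus her payment, and all other agents have utility $0$. A myopic winner must be charged when she is selected (a \emph{prompt} payment). A farsighted winner may be charged after all signals have been reported.

\begin{definition}
A deterministic mechanism is \emph{ex-post incentive compatible (EPIC)} if, at every signal profile, no agent gains by misreporting while the others tell the truth. We call a randomized mechanism EPIC if this holds for every outcome of its coins.
\end{definition}

\begin{lemma}[\cite{RT16}]\label{lem:epic}
Consider a deterministic online rule in which a winner who raises her report remains the winner. Then some payments make the rule EPIC, and for myopic agents they are prompt.
\end{lemma}

\begin{proof}
Fix an agent and the other signals. Let $W$ be her set of winning reports, and let $\phi(z)$ be her value when her signal is $z$. Charge her $\inf_{z\in W}\phi(z)$ if she wins. If her true signal is in $W$, her value is at least this price. Otherwise her signal lies below all of $W$, and her value is at most the price. In both cases the truth is a best report. For a myopic agent, $W$ and $\phi$ depend only on earlier signals.
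\end{proof}

\section{The Prophet Model}

Here the agents are myopic and arrive in the order $1,\dots,n$. The signals are independent, and their distributions and all valuations are known in advance. Define
\[
V_t=v_t(\sigs_{[t]}),\qquad L_t=\max_{j>t}v_j(\sigs_{[t]}),\qquad \OPT=\max_t V_t,\qquad X=\tfrac12\E[\OPT],
\]
where the expectation is assumed finite. At time $t$ we can earn $V_t$ by stopping. By monotonicity, we can instead earn at least $L_t$ by \emph{reserving} the item for the first agent $j>t$ who attains the maximum in $L_t$. (Reserving at $t=n$ selects nobody.)

Let $T$ be the first time $t$ with $V_t\ge X$. If there is none, put $T=\infty$ and $V_\infty=L_\infty=0$. The two options at time $T$ are together worth half of the optimum.

\begin{lemma}\label{lem:prophet}
$\E[V_T+L_T]\ge\frac12\E[\OPT]$.
\end{lemma}

\begin{proof}
Let $F_t=\max_{j>t}v_j(\sigs_{[j]\setminus[t]})$. Monotonicity gives $F_t\le\OPT$. Since $F_t$ uses only signals after $t$, it is independent of the event $T=t$. On that event we have $V_j<X\le V_t$ for $j<t$, and subadditivity gives $V_j\le L_t+F_t$ for $j>t$. Hence
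\begin{equation}\label{eq:excess}
(\OPT-X)^+\le (V_t-X)+L_t+(F_t-X)^+ .
\end{equation}
When $T=\infty$ the left side is $0$. Put $p=\Pr[T<\infty]$ and $U=\E[(\OPT-X)^+]$, so that $U\ge\E[\OPT]-X=X$. Multiplying \eqref{eq:excess} by $\ind[T=t]$, taking expectations and summing over $t$ gives $U\le\E[V_T+L_T]-pX+pU$. Therefore
\[
\E[V_T+L_T]\ge pX+(1-p)U\ge X.\qedhere
\]
\end{proof}

\subsection{Algorithm with myopic agents}

Without incentives, we take the better option.

\begin{algorithm}[H]
At time $T$, select agent $T$ if $V_T\ge L_T$. Otherwise reserve the item.
\caption{Deterministic rule for the prophet model.}\label{alg:pa}
\end{algorithm}

\begin{theorem}\label{thm:pa}
Algorithm~\ref{alg:pa} satisfies $\E[\ALG]\ge\frac14\E[\OPT]$.
\end{theorem}

\begin{proof}
We have $\ALG\ge\max(V_T,L_T)\ge\frac12(V_T+L_T)$. Apply Lemma~\ref{lem:prophet}.
\end{proof}

The same bound covers the original rule of \cite{MMR24}, which stops at the first $t$ with $V_t\ge\max(X,L_t)$. To see this, let $M_t=\max(V_t,L_t)$. If $M_t\ge X$ and that rule rejects agent $t$, then $V_t<L_t$, so $t<n$ and $M_{t+1}\ge L_t=M_t$. Whenever $T<\infty$, the rule therefore stops at some $t\ge T$ and earns $V_t=M_t\ge M_T$.

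\subsection{Mechanism with myopic agents}

The last proof used only the average of the two options, so a fair coin can make the choice. This is exactly the mechanism for which \cite{MMR24} proves the ratio $8$.

\begin{algorithm}[H]
Toss a fair coin in advance. At time $T$:
\begin{itemize}
\item on heads, sell the item to agent $T$ at price $X$;
\item on tails, reserve the item, and charge its recipient nothing.
\end{itemize}
\caption{Truthful rule for the prophet model.}\label{alg:pm}
\end{algorithm}

\begin{theorem}\label{thm:pm}
Algorithm~\ref{alg:pm} is EPIC with prompt payments, and $\E[\ALG]\ge\frac14\E[\OPT]$.
\end{theorem}

\begin{proof}
The expected welfare is at least $\frac12\E[V_T+L_T]$, so Lemma~\ref{lem:prophet} gives the bound. On heads, each agent who finds the item available faces the fixed price $X$, and the truth makes her buy exactly when her value is at least $X$. On tails, nobody pays, and whether an agent wins is determined by the reports before hers.
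\end{proof}

The ratio $4$ is tight for this mechanism. Take $v_1=1$, $v_2=\varepsilon$ and $v_3=s_3$, where $s_3$ is $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. Then $\E[\OPT]=2-\varepsilon$ and $\E[\ALG]=(1+\varepsilon)/2$.

\section{The Secretary Model}

Now the signals and valuations of a set $A$ of $n$ agents are fixed, and the arrival order is uniformly random. We know $n$, and we learn an agent's valuation only when she arrives. The benchmark is $\OPT=\max_{a}v_a(\sigs)$. As in \cite{MMR24}, we compare myopic welfare with this farsighted optimum. By monotonicity, this covers both kinds of agents.

Draw $n$ independent uniform points of $[0,1]$, and assign them in increasing order to the arriving agents. The resulting times $(\tau_a)_{a\in A}$ are independent and uniform. Let $A_t=\{a:\tau_a\le t\}$.

Both of our stopping rules have the following form. Each agent $a$ in a set $S\subseteq A$ has a \emph{score} $u_a(S)\ge0$, which is non-decreasing in $S$. The \emph{leader} $\ell(S)$ is the member of $S$ with the highest score. Ties are broken by a fixed priority order independent of the arrivals and reports. The \emph{leader rule} selects the first agent $a$ such that $\tau_a>1/e$ and $a=\ell(A_{\tau_a})$. Let $Z$ be her score $u_a(A_{\tau_a})$, or $0$ if nobody is selected.

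\begin{lemma}\label{lem:secretary}
For every agent $b$, the leader rule satisfies $\E[Z]\ge\frac1e\,\E[u_b(A_{\tau_b})]$.
\end{lemma}

\begin{proof}
Write $c=1/e$. Fix $a\in S\subseteq A$ and $t>c$, and condition on $\tau_a=t$ and $A_t=S$. We claim that the item is still available for $a$ with probability at least $c/t$. This is clear if $m=|S|-1$ is zero. Otherwise the $m$ earlier agents have independent uniform times in $[0,t]$. Their order is thus uniform, and independent of the number $K$ of them who arrive by time $c$. Reveal this order from last to first. Whichever set occupies the first $r$ positions, its leader is in position $r$ with probability $1/r$. So none of the $m$ agents is selected with probability
\[
\E\Big[\prod_{r=K+1}^m\Big(1-\frac1r\Big)\Big]=\frac{\E[K]}m=\frac ct .
\]

Given $\tau_a=t$, the event $A_t=S$ has probability $\pi_t(S)=t^{|S|-1}(1-t)^{n-|S|}$, which is the same for every $a\in S$. Let $\beta(t)=\E[u_b(A_t\cup\{b\})]=\sum_{S\ni b}\pi_t(S)u_b(S)$. The claim with $a=\ell(S)$ gives
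\[
\E[Z]\ \ge\ \int_c^1\frac ct\sum_{S\ne\emptyset}\pi_t(S)\,u_{\ell(S)}(S)\,dt\ \ge\ \frac1e\int_{1/e}^1\beta(t)\,\frac{dt}t ,
\]
because $u_{\ell(S)}(S)\ge u_b(S)$ whenever $b\in S$. Finally, $\beta$ is non-decreasing and $e^{x-1}\ge x$, so
\[
\int_{1/e}^1\beta(t)\,\frac{dt}t=\int_0^1\beta(e^{x-1})\,dx\ \ge\ \int_0^1\beta(x)\,dx=\E[u_b(A_{\tau_b})].\qedhere
\]
\end{proof}

The leader rule skips a binomial number of agents. This is the limit of the random padding with dummy agents by which \cite{MMR24} reaches its exact constants. Appendix~\ref{app} shows that deterministic cutoffs achieve these constants too.

\subsection{Algorithm with myopic or farsighted agents}

Without incentives, we score agents on all the signals seen so far.

\begin{algorithm}[H]
Run the leader rule with scores $u_a(S)=v_a(\sigs_S)$.
\caption{Rule for the secretary model.}\label{alg:sa}
\end{algorithm}

\begin{theorem}\label{thm:sa}
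Algorithm~\ref{alg:sa} satisfies $\E[\ALG]\ge\OPT/(2e)$.
\end{theorem}

\begin{proof}
Let $b$ attain $\OPT$, and let $B=\{a:\tau_a\le\tau_b\}$ and $B'=\{a:\tau_a\ge\tau_b\}$. These sets cover $A$, so $\OPT\le v_b(\sigs_B)+v_b(\sigs_{B'})$ by subadditivity and monotonicity. Reversing the arrival order exchanges them, so $\E[v_b(\sigs_B)]\ge\OPT/2$. Since $\ALG=Z$, Lemma~\ref{lem:secretary} finishes the proof.
\end{proof}

\subsection{Mechanism with myopic or farsighted agents}

For truthfulness we follow \cite{EFFGK19,MMR24}, and keep each candidate's signal out of her rivals' scores.

\begin{algorithm}[H]
Reject the agents in $R=A_{1/2}$.

Run the leader rule on $A\setminus R$, with times $2\tau_a-1$ and scores $u_a(S)=v_a(\sigs_{R\cup\{a\}})$.

Charge the winner the price from Lemma~\ref{lem:epic}.
\caption{Truthful rule for the secretary model.}\label{alg:sm}
\end{algorithm}

\begin{theorem}\label{thm:sm}
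Algorithm~\ref{alg:sm} is EPIC for both kinds of agents, with prompt payments for myopic agents, and $\E[\ALG]\ge\OPT/(4e)$.
\end{theorem}

\begin{proof}
Fix the times. Agents in $R$ never win. Any other agent who raises her report weakly raises her own score and changes no other score. So Lemma~\ref{lem:epic} applies.

Let $b$ attain $\OPT$. Given $R$, the rescaled times are independent and uniform in $[0,1]$, and the winner's myopic value is at least her score. Applying Lemma~\ref{lem:secretary} conditionally on $R$ gives
\[
\E[\ALG]\ \ge\ \frac1e\,\E\big[\ind[b\notin R]\,v_b(\sigs_{R\cup\{b\}})\big]
=\frac1{2e}\,\E[v_b(\sigs_{R\cup\{b\}})]\ \ge\ \frac1{2e}\,\E[v_b(\sigs_R)],
\]
where the equality holds because $R\cup\{b\}$ is independent of $\tau_b$. Since $R$ and $A\setminus R$ have the same distribution, subadditivity gives $\E[v_b(\sigs_R)]\ge\OPT/2$.
\end{proof}

\section{Conclusion}

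Each of the four guarantees uses subadditivity once, to split the signals into an earlier and a later part. The remaining steps are close to the classical arguments for private values. In the prophet model, the truthful ratio now matches the algorithmic ratio $4$. We do not know whether a different rule beats $4$, or what the best truthful ratio is in the secretary model.

\appendix

\section{Deterministic cutoffs in the secretary model}\label{app}

The proofs above do not depend on this appendix. For rules that skip a fixed number of agents, \cite{MMR24} proves the ratios $2e+O(1/n)$ and $4e+O(1/n)$. Our argument recovers these bounds, and a suitable rounding of the cutoff removes the error terms. A lone agent can simply be selected, so let $n\ge2$.

\begin{proposition}\label{prop}
Let $1\le k<n$, and select the first agent after position $k$ who is the leader when she arrives. Then Lemma~\ref{lem:secretary} holds with the factor $1/e$ replaced by
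\[
\gamma=\min\Big\{\frac k{n-1},\ \frac{kh}n\Big\},\qquad\text{where } h=\sum_{j=k}^{n-1}\frac1j .
\]
If $k=n/e+O(1)$ then $\gamma\ge1/e-O(1/n)$. If $k=\lceil(n-1)/e\rceil$ then $\gamma\ge1/e$.
\end{proposition}

\begin{proof}
Let $\beta_r$ be the average of $u_b(S)$ over the sets $S\ni b$ of size $r$. It is non-decreasing in $r$, and $\E[u_b(A_{\tau_b})]=\frac1n\sum_r\beta_r$. Put $w_r=k/(r-1)$ for $r>k$ and $w_r=0$ otherwise. A given set of size $r$ arrives first, with its leader last, with probability $1/\big(n\binom{n-1}{r-1}\big)$. The product in the proof of Lemma~\ref{lem:secretary} shows that this leader is then selected with probability $w_r$. Hence $\E[Z]\ge\frac1n\sum_r w_r\beta_r$. The numbers $w_r-\gamma$ and $\beta_r-\beta_k$ never have opposite signs, so
\[
\sum_{r=1}^n(w_r-\gamma)\beta_r\ \ge\ \beta_k\sum_{r=1}^n(w_r-\gamma)=\beta_k(kh-n\gamma)\ \ge\ 0 .
\]
This proves the first assertion. The trapezoid rule and the inequality $\ln(n/k)\ge2-ek/n$ give
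\[
kh\ \ge\ k\ln\frac nk+\frac{n-k}{2n}\ \ge\ \frac ne+\frac{n-k-2e(k-n/e)^2}{2n},
\]
which implies the second. For $k=\lceil(n-1)/e\rceil$ we have $k/(n-1)\ge1/e$ and $2e(k-n/e)^2\le2e(1-1/e)^2<3$. If $n\ge5$ then $n-k\ge3$, so $kh/n\ge1/e$. For $n=2,3,4$, the values of $kh/n$ are $\frac12,\frac12,\frac5{12}$, all above $1/e$.
\end{proof}

With the last cutoff, the proof of Theorem~\ref{thm:sa} applies unchanged. For Theorem~\ref{thm:sm}, let $R$ be the first $\lfloor n/2\rfloor$ agents and apply Proposition~\ref{prop} to the rest. We have $b\notin R$ with probability at least $1/2$. Given this event, $R$ and $A\setminus(R\cup\{b\})$ are uniformly random subsets of $A\setminus\{b\}$ of fixed sizes, and $R$ is at least as large as the other set. Subadditivity and monotonicity give $\E[v_b(\sigs_{R\cup\{b\}})\mid b\notin R]\ge\OPT/2$, and the ratio $4e$ follows as before.

\end{document}
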